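\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Alp}{\mathcal{A}_{p}}
\newcommand{\Alpr}{\mathcal{A}_{p}^{\$}}
\newcommand{\sop}{\sigma_{\mathrm{op}}}
\newcommand{\pto}{\stackrel{\Pc}{\to}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A Short Proof of the Lindner--Seidel Theorem on Limit Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

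\begin{abstract}
Lindner and Seidel proved that among the limit operators of a rich band-dominated operator on $l^p(\Zb^N,X)$ there is one of smallest lower norm. As a consequence, such an operator is $\Pc$-Fredholm as soon as each of its limit operators is invertible. We derive their theorem by adding up a single weighted inequality over a sequence of length scales. The triangle inequality takes the place of their recursive construction, and one argument covers all $p\in\{0\}\cup[1,\infty]$, all $N$ and all Banach spaces $X$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Fredholm property of an infinite matrix is decided at infinity, and limit operators are the means of looking there. They arise when an operator $A$ is translated along sequences that leave every bounded set, and together they form the operator spectrum $\sop(A)$. The classical criterion goes back to \cite{LangeR,RRS98}. See \cite[Theorem 2.2.1]{RRS}, and \cite{LiBook,SeSurvey} for the full range of spaces considered here.

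\begin{thm}\label{TUB}
For a rich band-dominated operator $A$ on $l^p(\Zb^N,X)$, where $p\in\{0\}\cup[1,\infty]$, $N\in\Nb$ and $X$ is a Banach space, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is $\Pc$-Fredholm;
\item[(ii)] every $B\in\sop(A)$ is invertible, and $\sup\{\|B^{-1}\|:B\in\sop(A)\}<\infty$.
\end{itemize}
\end{thm}

For many years it was an open problem whether the bound in (ii) is automatic. This was known in special situations, such as the Wiener algebra or $p\in\{1,\infty\}$. Lindner and Seidel \cite{LS}, to whom we refer for the history, settled the general case. They showed that the infimum of the lower norms over $\sop(A)$ is attained \cite[Theorem 8]{LS} and deduced the Fredholm criterion without the bound \cite[Theorem 11]{LS}.

Their proof localizes an almost minimizing vector in a large cube, then in a smaller cube inside the first, and so on. It recenters the operator at each step and keeps track of the accumulated errors and shifts. This recursion reappears in the versions for metric spaces by \v{S}pakula and Willett \cite[Section 7]{SW} and for bounded symmetric domains by Hagger \cite{Hagger}. Further extensions of the criterion are in \cite{HS,FH}. Exel \cite{Exel} obtained a related attainment theorem from the representation theory of groupoid $C^*$-algebras, a method confined to Hilbert space.

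\medskip

The purpose of this note is to prove both theorems of Lindner and Seidel, in their original generality, without the recursion. Section 2 fixes the notation.

Section 3 contains the proof. We regard the lower norm of a limit operator $B$ on a large cube as a function $g$ of the center of the cube, and we show that $\|gx\|\le\|Bx\|+\delta\|x\|$ for all $x$. Inequalities of this form can be added. Their sum over several cube sizes yields one center that is good for all these sizes at once, and compactness does the rest. The attainment theorem (Theorem \ref{TMain}) and the uniform bound (Corollary \ref{CMain}) are proved from the definitions. Theorem \ref{TUB} is the only result we use without proof. As in \cite{LS}, it serves only to restate the outcome as a Fredholm criterion.

Section 4 explains what the sum and the two hypotheses on $A$ are needed for.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
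\section{\texorpdfstring{$\Pc$}{P}-Fredholm operators and the operator spectrum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $p\in\{0\}\cup[1,\infty]$, $N\in\Nb$ and a Banach space $X\neq\{0\}$, and put $\Xb:=l^p(\Zb^N,X)$. Here $l^0$ is the subspace of null sequences in $l^\infty$. For $p\in\{0,\infty\}$, the symbol $\|\cdot\|_p$ means the supremum norm and $1/p$ means $0$. We write $|i|$ for the maximum norm of $i\in\Zb^N$, and $[S,T]:=ST-TS$.

\subparagraph{Operators and convergence}
Let $\Lc(\Xb)$ be the algebra of bounded operators on $\Xb$. A bounded function on $\Zb^N$, with scalar values or with values in $\Lc(X)$, is identified with the operator of pointwise multiplication by it. Let $P_l$ be the characteristic function of $\{i:|i|\le l\}$.

An operator $K\in\Lc(\Xb)$ is \emph{$\Pc$-compact} if both $P_lK$ and $KP_l$ tend to $K$ in norm. For a bounded sequence $(T_n)$ in $\Lc(\Xb)$, \emph{$\Pc$-strong convergence} $T_n\pto T$ to $T\in\Lc(\Xb)$ means that
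\[
\|T_n-T\|_{(l)}\to0\quad\text{for each } l\in\Nb,\qquad\text{where}\quad \|S\|_{(l)}:=\|P_lS\|+\|SP_l\|.
\]
The seminorms $\|\cdot\|_{(l)}$ increase with $l$.

\subparagraph{Band-dominated operators}
The shifts $(V_\alpha x)_i:=x_{i-\alpha}$, $\alpha\in\Zb^N$, are isometries of $\Xb$. Finite sums of operators $aV_\alpha$ with $a\in l^\infty(\Zb^N,\Lc(X))$ are called \emph{band operators}. Their norm closure is the set $\Alp$ of \emph{band-dominated operators}. An operator $A\in\Alp$ is \emph{$\Pc$-Fredholm} if $AT-I$ and $TA-I$ are $\Pc$-compact for some $T\in\Lc(\Xb)$.

\subparagraph{Limit operators}
We abbreviate the translates of an operator $T$ by
\[T^{(i)}:=V_{-i}TV_i,\qquad i\in\Zb^N.\]
The set $\sop(A)$ of \emph{limit operators} of $A$ consists of all $\Pc$-strong limits of sequences $(A^{(h_n)})$ with $|h_n|\to\infty$. These limits have norm at most $\|A\|$. If every such sequence $(A^{(h_n)})$ has a $\Pc$-strongly convergent subsequence, then $A$ is called \emph{rich}. The rich elements of $\Alp$ form the set $\Alpr$. The following two facts are standard \cite{RRS,LiBook}, and we include their proofs.

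\begin{prop}\label{PRich}
Let $A\in\Alpr$.
\begin{itemize}
\item[(a)] The set $\sop(A)$ is nonempty and contains all translates of its elements.
\item[(b)] Every sequence in $\sop(A)$ has a subsequence with a $\Pc$-strong limit in $\sop(A)$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Limit operators exist by richness. If $A^{(h_n)}\pto B$, then $A^{(h_n+i)}\pto B^{(i)}$, because $\|S^{(i)}\|_{(l)}\le\|S\|_{(l+|i|)}$ for all $S$.

(b) Given $B_n\in\sop(A)$, pick $h_n$ with $|h_n|\ge n$ and $\|A^{(h_n)}-B_n\|_{(n)}\le1/n$. Along a subsequence we have $A^{(h_n)}\pto C\in\sop(A)$, and $B_n\pto C$ along the same subsequence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{defn}
Let $B\in\Lc(\Xb)$ and $R\in\Nb$. The \emph{lower norm} of $B$ and its local version are
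\[
\nu(B):=\inf\{\|Bx\|:\|x\|=1\},\qquad
\mu_R(B):=\inf\{\|Bx\|:\|x\|=1,\ x=P_Rx\}.
\]
Moving the center of the cube gives a function $g_{B,R}:\Zb^N\to[0,\|B\|]$, namely
\[
g_{B,R}(i):=\mu_R(B^{(i)})=\inf\{\|Bx\|:\|x\|=1,\ x_j=0\text{ whenever }|j-i|>R\}.
\]
\end{defn}

Directly from the definition,
\begin{equation}\label{Emu}
\nu(B)\le\mu_R(B)\qquad\text{and}\qquad|\mu_R(B)-\mu_R(B')|\le\|(B-B')P_R\|.
\end{equation}
So $\mu_R$ is continuous under $\Pc$-strong convergence, although $\nu$ is not. Following \cite{LS}, we will therefore translate almost minimizing limit operators suitably, pass to a limit, and control that limit through the $\mu_R$. What changes is the way the translates are found. It rests on the following inequality, in which $g_{B,R}$ acts by multiplication.

\begin{prop}\label{PWeight}
For every $A\in\Alp$ and $\delta>0$ there is an $R\in\Nb$ such that
\[
\|g_{B,R}\,x\|\le\|Bx\|+\delta\|x\|\qquad\text{for all } B\in\sop(A),\ x\in\Xb.
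\]
\end{prop}
\begin{proof}
For a finitely supported scalar function $\psi$ on $\Zb^N$ write $\psi_k:=\psi(\cdot-k)$, $k\in\Zb^N$. Then
\begin{equation}\label{EFubini}
\big\|(\|\psi_kx\|)_k\big\|_p=\|\psi\|_p\,\|x\|,\qquad x\in\Xb,
\end{equation}
since both sides equal the $p$-norm of the double sequence $(|\psi(i-k)|\,\|x_i\|)_{i,k}$.

For $r\in\Nb$ take the tent function $\varphi(i):=c\max\{r-|i|,0\}$, with $c>0$ chosen so that $\|\varphi\|_p=1$. There are at least $r^N$ points where $\varphi\ge cr/2$, so $c\,r^{N/p}\le2/r$. The difference $\varphi_\alpha-\varphi$ has modulus at most $c|\alpha|$ and is supported on at most $2(2r)^N$ points. Hence
\begin{equation}\label{ETent}
\|\varphi_\alpha-\varphi\|_p\le2^{N+2}|\alpha|/r.
\end{equation}

\emph{The commutators with $\varphi_k$ are small.} Consider the seminorm
\[
\kappa_r(T):=\sup_{\|x\|\le1}\big\|(\|[T,\varphi_k]x\|)_k\big\|_p,\qquad T\in\Lc(\Xb).
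\]
By \eqref{EFubini} we have $\kappa_r(T)\le2\|T\|$. Since $[aV_\alpha,\varphi_k]=a\,(\varphi_\alpha-\varphi)_k\,V_\alpha$, the same identity gives $\kappa_r(aV_\alpha)\le\|a\|_\infty\|\varphi_\alpha-\varphi\|_p$. By \eqref{ETent}, $\kappa_r(T)\to0$ as $r\to\infty$ for every band operator $T$, and then by density for every $T\in\Alp$. Fix $r$ with $\kappa_r(A)\le\delta$.

This bound is inherited by each $B\in\sop(A)$. Indeed, let $A^{(h_n)}\pto B$. Translation only relabels the $\varphi_k$, so $\kappa_r(A^{(h_n)})=\kappa_r(A)$. Moreover $[A^{(h_n)},\varphi_k]\to[B,\varphi_k]$ in norm for each $k$, because $\varphi_k$ has finite support. Passing to the limit on finite sets of indices $k$, and then exhausting $\Zb^N$, we get $\kappa_r(B)\le\delta$.

\emph{The weighted inequality.} Put $R:=2r$ and $g:=g_{B,R}$. For every $i\in\supp\varphi_k$, the vector $\varphi_kx$ is supported within distance $R$ of $i$, so that $g(i)\|\varphi_kx\|\le\|B\varphi_kx\|$. Consequently,
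\[
\|\varphi_k\,gx\|\le\max_{i\in\supp\varphi_k}g(i)\,\|\varphi_kx\|\le\|B\varphi_kx\|\le\|\varphi_kBx\|+\|[B,\varphi_k]x\|.
\]
Taking the $p$-norm over $k$ and using \eqref{EFubini}, we obtain $\|gx\|\le\|Bx\|+\delta\|x\|$.
\end{proof}

The ingredients of this proof have predecessors. Summing commutator estimates over all translates of a cutoff is an idea of Chandler-Wilde, Chonchaiya and Lindner \cite{CCL}, which is also used in the second proof of \cite[Proposition 6]{LS} and in \cite{CLS}. For $1<p<\infty$, quantities like $\kappa_r$ appear in \cite[Section 3]{HS}. The form of the statement is modeled on an inequality of Agmon \cite{Agmon} for quadratic forms of elliptic operators, where the weight is the lowest Dirichlet eigenvalue on a ball with variable center. The step that we have not seen in the literature is the summation over scales in the next proof.

\begin{thm}[{\cite[Theorem 8]{LS}}]\label{TMain}
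Every $A\in\Alpr$ has a limit operator $C$ such that $\nu(C)\le\nu(B)$ for all $B\in\sop(A)$.
\end{thm}
\begin{proof}
Put $m:=\inf\{\nu(B):B\in\sop(A)\}$. For $n=1,2,\ldots$ let $R_n$ be the radius that Proposition \ref{PWeight} provides for $\delta=2^{-n}$.

Given $M\in\Nb$, choose $B\in\sop(A)$ and a unit vector $x$ with $\|Bx\|\le m+1/M$. The nonnegative function $G:=\sum_{n=1}^Mg_{B,R_n}$ satisfies
\[
\inf_{i\in\Zb^N}G(i)\le\|Gx\|\le\sum_{n=1}^M\|g_{B,R_n}\,x\|\le\sum_{n=1}^M\Big(m+\frac1M+2^{-n}\Big)<Mm+2.
\]
So $G(i)<Mm+2$ for some $i$. For the translate $C_M:=B^{(i)}\in\sop(A)$ this reads
\begin{equation}\label{ESum}
\sum_{n=1}^M\big(\mu_{R_n}(C_M)-m\big)<2.
\end{equation}
Every term of this sum is nonnegative, since $\mu_{R_n}(C_M)\ge\nu(C_M)\ge m$.

By Proposition \ref{PRich}, a subsequence $(C_{M_j})$ has a $\Pc$-strong limit $C\in\sop(A)$. For each fixed $L\in\Nb$, \eqref{Emu} and \eqref{ESum} give
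\[
L\big(\nu(C)-m\big)\le\sum_{n=1}^L\big(\mu_{R_n}(C)-m\big)=\lim_{j\to\infty}\sum_{n=1}^L\big(\mu_{R_n}(C_{M_j})-m\big)\le2.
\]
As $L$ is arbitrary, $\nu(C)\le m$.
\end{proof}

\begin{rem}
Replacing $g_{B,R}$ by its infimum in Proposition \ref{PWeight} gives $\inf_ig_{B,R}(i)\le\nu(B)+\delta$. This is the familiar localization of the lower norm, as in \cite[Corollary 7]{LS} with $F=\Zb^N$. It provides a good center at each scale, but it does not relate the centers for different scales. To relate them, \cite{LS} proves localization inside every subset $F\subset\Zb^N$ and applies it repeatedly. This leads to doubly indexed families of vectors, shifts and operators, a growth condition on the scales, and an estimate of the total displacement.

Proposition \ref{PWeight} tests all scales against the same vector $x$. We may therefore add first and take the infimum afterwards, and none of these devices is needed. The proposition also costs less than the localization it replaces. By \eqref{EFubini} there are no separate cases $N=1$, $N>1$ and $p\in\{0,\infty\}$, and the passage from band operators to limit operators of band-dominated ones is carried by a single seminorm.
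\end{rem}

\begin{cor}\label{CMain}
If $A\in\Alpr$ and every $B\in\sop(A)$ is invertible, then $\sup\{\|B^{-1}\|:B\in\sop(A)\}$ is finite and attained.
\end{cor}
\begin{proof}
With $C$ from Theorem \ref{TMain}, we have $\|B^{-1}\|=1/\nu(B)\le1/\nu(C)=\|C^{-1}\|$ for all $B\in\sop(A)$.
\end{proof}

The bound in Theorem \ref{TUB}(ii) can thus be deleted.

\begin{thm}[{\cite[Theorem 11]{LS}}]\label{TBig}
Let $p\in\{0\}\cup[1,\infty]$, let $N\in\Nb$ and let $X$ be a Banach space. A rich band-dominated operator on $l^p(\Zb^N,X)$ is $\Pc$-Fredholm precisely when each of its limit operators is invertible.
\end{thm}

For complex $X$, let $\spc_{\mathrm{ess}}(A)$ be the set of all $\lambda\in\Cb$ for which $A-\lambda I$ is not $\Pc$-Fredholm.

\begin{cor}[{\cite[Corollary 12]{LS}}]
Every $A\in\Alpr$ satisfies
\[\spc_{\mathrm{ess}}(A)=\bigcup_{B\in\sop(A)}\spc(B).\]
\end{cor}
\begin{proof}
Apply Theorem \ref{TBig} to $A-\lambda I\in\Alpr$, whose limit operators are the operators $B-\lambda I$ with $B\in\sop(A)$.
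\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the role of the sum and of the hypotheses in Theorem \ref{TMain}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It would not be enough to choose each $C_M$ optimally for one large cube.

\begin{ex}
On $l^p(\Zb,\Cb)$ let $A$ be multiplication by the function that vanishes at $2,4,8,\ldots$ and equals $1$ elsewhere. This operator is rich. Its limit operators are $I$ and the operators $B_j$, $j\in\Zb$, that set the $j$th entry to zero and keep all others. Thus $m=0$, and $\mu_R(B_j)$ is $0$ for $|j|\le R$ and $1$ otherwise.

The operator $B_M$ is optimal for the cube of radius $M$, and yet $B_M\pto I$ with $\nu(I)=1$. Condition \eqref{ESum} rules out this escape. Each cube that misses $j$ contributes $1$ to the sum, so for $M\ge2$ it forces $C_M=B_j$ with $|j|\le\max\{R_1,R_2\}$.
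\end{ex}

Each hypothesis on $A$ enters in one place. Approximation by band operators is used only to obtain $\kappa_r(A)\to0$, and richness is used only in Proposition \ref{PRich}. Neither can be dropped from Theorem \ref{TMain}: see \cite[Example 13]{LS} for richness and \cite[Example 14]{LS} for band-dominatedness.

\end{document}
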